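\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\InHol}{\mathrm{InHol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tE}{\widetilde{E}}
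\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title[Hopf-Galois structures and components]{Hopf-Galois structures and\\the components of the Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hopf-Galois structure of type $N$ on a finite separable extension gives a transitive subgroup $G$ of the holomorph of $N$. With no restriction on $G$ or $N$, we prove that every component of $G$ acts on $N$ by left and right translations, apart from one explicit exception involving $\PSL_2(7)$. For Galois extensions, it follows that every component of the Galois group occurs, up to its center, as a subgroup of the type. In particular, the multiplicative group of a finite skew brace with solvable additive group has no components. It also follows that all Hopf-Galois structures come from fixed point free pairs of homomorphisms when the Galois group is a central product of quasisimple groups with no quotient $\PSL_2(7)$. For a product of two non-abelian simple groups, the types are the exact products of the two factors, together with the single extra type $C_2^3\times A_{21}$ for $\PSL_2(7)\times A_{20}$.
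\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $N$ be a finite group, with left and right translations $\lambda(\eta)(x)=\eta x$ and $\rho(\eta)(x)=x\eta^{-1}$. Its \emph{holomorph} is the permutation group
\[\Hol(N)=\rho(N)\rtimes\Aut(N).\]
For a group $G$ of order $|N|$, let $\Reg(G,\Hol(N))$ be the set of homomorphisms $G\longrightarrow\Hol(N)$ through which $G$ acts regularly on $N$. The results of C. Greither and B. Pareigis \cite{GP} and of N. P. Byott \cite{By96} show that a Galois extension with group $G$ has
\begin{equation}\label{count}
e(G,N)=\frac{1}{|\Aut(N)|}\cdot\#\Reg(G,\Hol(N))
\end{equation}
Hopf-Galois structures of type $N$. For separable extensions which are not normal, transitive subgroups of $\Hol(N)$ take the place of regular ones. Moreover, $e(G,N)\geq1$ holds exactly when there is a skew brace with multiplicative group $G$ and additive group $N$; see \cite{SV}.

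The best understood part of $\Hol(N)$ is the \emph{inner holomorph}
\[\InHol(N)=\lambda(N)\rho(N)=\rho(N)\rtimes\Inn(N).\]
Two homomorphisms $f,g:G\longrightarrow N$ define an action $\sigma\mapsto\lambda(f(\sigma))\rho(g(\sigma))$, which is regular if and only if $f$ and $g$ agree only at the identity. These are the \emph{fixed point free pairs} of N. P. Byott and L. N. Childs \cite{BC}. Our aim is to show that the quasisimple subnormal subgroups of $G$ essentially always act in this way.

All groups below are finite. We write $Z(\Gamma)$ for the center of a group $\Gamma$, $\conj(x)$ for conjugation by $x$, and $v_p(\Gamma)$ for the exponent of the prime $p$ in $|\Gamma|$. When $\Gamma$ is perfect, $\widetilde\Gamma$ denotes its universal central extension.

\subsection{Components}
A \emph{component} of $G$ is a subnormal quasisimple subgroup. The components and the Fitting subgroup together generate the generalized Fitting subgroup, which controls the structure of $G$.

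\begin{question}\label{Q1}
Let $G$ be a transitive subgroup of $\Hol(N)$. How can a component of $G$ act on $N$?
\end{question}

For $G$ regular and isomorphic to $N$, it is known that $G\leq\InHol(N)$ when $N$ is non-abelian simple \cite{CC}, quasisimple \cite{Ts19}, or a power of a non-abelian simple group \cite{Ts19b}. These proofs use the known structure of $\Out(N)$, which is not available for general $N$. There is also a familiar example of different behavior: $\Hol(C_2^3)$ contains a transitive copy of $\GL_3(2)\simeq\PSL_2(7)$, with point stabilizer the Frobenius group of order $21$.

\begin{definition}\label{def}
A quasisimple subgroup $L$ of $\Hol(N)$ is \emph{inner} if $L\leq\InHol(N)$. It is \emph{exceptional} if there is a normal subgroup $K$ of $N$, invariant under the projection of $L$ to $\Aut(N)$, such that:
\begin{enumerate}[(1)]
\item $N/K\simeq C_2^3$, and $L$ acts on $N/K$ as a transitive copy of $\GL_3(2)$;
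\item the projection of $L$ to $\Aut(N)$ induces inner automorphisms of $K$;
\item $N=Z(N)K$.
\end{enumerate}
\end{definition}

Our main theorem answers Question~\ref{Q1} for all $G$ and $N$. It is proved in Sections~\ref{sec2} to~\ref{sec4}.

\begin{thm}\label{main}
Let $N$ be any group and let $G$ be any transitive subgroup of $\Hol(N)$. Then every component $L$ of $G$ is inner or exceptional. In particular, $L$ always acts on $N/Z(N)$ through $\InHol(N/Z(N))$, and $L\leq\InHol(N)$ unless $L/Z(L)\simeq\PSL_2(7)$.
\end{thm}

For characteristically simple $N$, the holomorph is a primitive group, and transitive subgroups of primitive groups have been studied in \cite{LPS,DS}. The closest result to ours in that setting is Byott's work \cite{By24} on irreducible transitive affine groups with solvable point stabilizer, where $\GL_3(2)$ is singled out by means of a theorem of R. M. Guralnick \cite{Gu}. Proposition~\ref{affine} below is a variant of it.

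The main difficulty for general $N$ lies in the abelian chief factors below the top of $N$. We treat such a factor $V$ by letting $G$ act on the cosets of the complements to $V$. Every orbit has length divisible by $|V|$, whereas an affine combination with matrix coefficients produces a short orbit for the centralizer of the components. The classification of finite simple groups enters the proof through Schreier's conjecture, Guralnick's theorem, and Lemma~\ref{prime}.

\subsection{Arbitrary Galois groups}
Byott \cite{By04} proved that $e(G,N)=0$ for all $N\not\simeq G$ when $G$ is non-abelian simple. C. Tsang extended this to the double covers of the alternating groups in \cite{Ts19}, and to all quasisimple groups in \cite{Ts21}.

\begin{question}\label{Q2}
What remains of this rigidity when the quasisimple group is only a component of $G$?
\end{question}

In Section~\ref{sec5}, we shall prove the following. It has no exceptions, and for simple $G$ it is Byott's theorem.

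\begin{thm}\label{embed}
Suppose that $e(G,N)\geq1$. For every component $L$ of $G$, the group $N$ has a quasisimple subgroup $L_0$ with $L_0/Z(L_0)\simeq L/Z(L)$. In particular, if $N$ is solvable, then $G$ has no components, and so the Fitting subgroup of $G$ contains its own centralizer.
\end{thm}

Byott had conjectured that $G$ must be solvable when $N$ is solvable. This was recently disproved by M. Di Matteo, M. Ferrara and M. Trombetti; see \cite[Section 1]{Da2}. Thus Theorem~\ref{embed} becomes false if components are replaced by non-abelian composition factors.

\subsection{Semisimple Galois groups}
Call $G$ \emph{semisimple} if it is a central product of quasisimple groups. For these groups, Theorem~\ref{main} shows that the construction of Byott and Childs, applied to $\tG$, is exhaustive away from $\PSL_2(7)$.

\begin{thm}\label{semisimple}
Let $G=\tG/Z$ be semisimple and let $|N|=|G|$. Suppose that $G$ has no quotient $\PSL_2(7)$, or that $N$ has no quotient $C_2^3$. Then $(f,g)\mapsto\big(\sigma Z\mapsto\lambda(f(\sigma))\rho(g(\sigma))\big)$ is a bijection from
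\[\mathcal{F}=\{(f,g)\in\Hom(\tG,N)^2: f(\sigma)=g(\sigma)\mbox{ if and only if }\sigma\in Z\}\]
to $\Reg(G,\Hol(N))$. Hence $e(G,N)=|\mathcal{F}|/|\Aut(N)|$, and if this is non-zero, then $N$ is a product of two homomorphic images of $\tG$.
\end{thm}

For a product $S\times T$ of two non-abelian simple groups, M. Damele \cite{Da1} recently showed that no type is supersolvable. We can characterize the types completely.

\begin{thm}\label{two}
Let $S$ and $T$ be non-abelian simple groups. Then $e(S\times T,N)\geq1$ if and only if one of the following holds.
\begin{enumerate}[(1)]
\item $N=S_0T_0$ for subgroups $S_0\simeq S$ and $T_0\simeq T$ with $S_0\cap T_0=1$.
\item $S\times T\simeq\PSL_2(7)\times A_{20}$ and $N\simeq C_2^3\times A_{21}$.
\end{enumerate}
\end{thm}

Case (1) includes simple groups such as $A_{60}=A_{59}A_5$; the exact factorizations of simple groups are classified in \cite{LWX}. Case (2) shows that exceptional components occur even in regular subgroups, and that the hypothesis of Theorem~\ref{semisimple} cannot be dropped.

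\section{Transitive subgroups of the holomorph}\label{sec2}

\subsection{Left and right parts}
Each $\gamma\in\Hol(N)$ determines automorphisms $\gamma_\lambda$ and $\gamma_\rho$ of $N$ by
\[\gamma(\eta x)=\gamma_\lambda(\eta)\gamma(x)\quad\mbox{and}\quad\gamma(x\eta)=\gamma(x)\gamma_\rho(\eta).\]
The maps $\gamma\mapsto\gamma_\lambda$ and $\gamma\mapsto\gamma_\rho$ are homomorphisms, the first being the projection to $\Aut(N)$, and
\begin{equation}\label{lr}
\gamma_\lambda\circ\conj(x)=\conj(\gamma(x))\circ\gamma_\rho\quad\mbox{for all }x\in N.
\end{equation}
So they induce the same homomorphism to $\Out(N)$, whose kernel is $\InHol(N)$. For $P\leq\Hol(N)$, we denote the two images of $P$ by $P_\lambda$ and $P_\rho$.

On invariant central subgroups and abelian quotients of $N$, the maps $\gamma_\lambda$ and $\gamma_\rho$ agree, and we speak of the \emph{linear action}. For such a group $A$, the symbols $[A,P]$ and $C_A(P)$, the word ``centralizes'', and all module terminology refer to the linear action.

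A normal subgroup $M$ of $N$ is \emph{$P$-invariant} if it is preserved by $P_\lambda$, or equivalently by $P_\rho$. In this case $P$ acts on $N/M$ through $\Hol(N/M)$, and the stabilizer $P_M$ of the set $M$ acts on $M$ through $\Hol(M)$. If $P$ is transitive, then so are both actions.

\begin{lem}\label{patch}
Let $M$ be normal in $N$, and let $P$ be a perfect group of automorphisms of $N$ preserving $M$. Suppose that each element of $P$ is inner on $N/M$, and agrees on $M$ with an inner automorphism of $N$. Then $P\leq\Inn(N)$.
\end{lem}
\begin{proof}
Let $B$ be the group of automorphisms of $N$ which agree on $M$ with an inner automorphism of $N$ and are trivial on $N/M$. As $P\leq\Inn(N)B$, it is enough to show that $B$ has solvable image in $\Out(N)$.

Restriction maps $B$ into the image $J$ of $N$ in $\Aut(M)$. For $\varphi\in B$ and $x\in N$, we have $\varphi\,\conj(x)\varphi^{-1}=\conj(\varphi(x))$ with $\varphi(x)\in xM$. So $B$ maps into the center of $J/\Inn(M)$. It follows that $[B,B]\leq\conj(M)B_0$, where $B_0$ consists of the automorphisms trivial on both $M$ and $N/M$. Since $B_0$ is abelian, we are done.
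\end{proof}

\subsection{Notation for components}\label{notation}
Until the end of Section~\ref{sec4}, let $G\leq\Hol(N)$ be transitive, let $L$ be a component of $G$, and let $L=L_1,\dots,L_k$ be its conjugates in $G$. Put
\[E=L_1\cdots L_k\quad\mbox{and}\quad Y=C_G(E).\]
We let $\tE$ act on $N$ through $E$. The following facts are standard; see \cite[Sections 31 and 33]{As}.
\begin{enumerate}[(C1)]
\item The $L_i$ commute, and a normal subgroup of $G$ either contains or centralizes $E$. The group $L$ is a component of every subgroup of $G$ containing it, and its image in a quotient is trivial or a component.
\item A homomorphism $\tE\longrightarrow B/Z$, where $Z\leq Z(B)$, lifts uniquely to $B$. In particular, conjugation lifts to an action $\sigma\mapsto{}^\gamma\sigma$ of $G$ on $\tE$.
\item A proper $G$-stable normal subgroup of $\tE$ is central, and the kernel of the action of $G$ on the corresponding quotient is $Y$.
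\end{enumerate}

\subsection{Exceptional components}
It is convenient to rephrase Definition~\ref{def} in terms of $E$.

\begin{lem}\label{exc}
The component $L$ is exceptional if and only if $N$ has a $G$-invariant normal subgroup $K$ such that:
\begin{enumerate}[(a)]
\item $N/K=D_1\times\cdots\times D_k$ with $D_i\simeq C_2^3$, where $E$ acts coordinatewise, and $L_i$ acts as a transitive $\GL_3(2)$ on $D_i$ and trivially on the other factors;
\item at least one of $E_\lambda$ and $E_\rho$ induces inner automorphisms of $K$.
\end{enumerate}
In this case both $E_\lambda$ and $E_\rho$ are inner on $K$. Moreover, $A=[Z(N),E]$ is an elementary abelian $2$-group centralized by $Y$, with $N=AK$ and $A=[A,E]$.
\end{lem}
\begin{proof}
Suppose that $L$ is exceptional. Then so is each $L_i$, say with subgroup $K_i$. Since $K_i/[N,N]=C_{N/[N,N]}(L_i)$, the subgroup $K_i$ is determined by $L_i$. Hence $K=\bigcap K_i$ is $G$-invariant, and $C_G(L_i)$ acts on $D_i=N/K_i$. This action is trivial because the point stabilizers in $\GL_3(2)$ are self-normalizing. The $D_i$ are thus pairwise non-isomorphic simple $E$-modules. As $Z(N)$ maps onto each of them, it maps onto their product. This gives (a) and $N=Z(N)K$. Inner automorphisms of $K_i$ therefore restrict to inner automorphisms of $K$, which gives (b).

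Conversely, assume (a) and (b), and put $D=N/K$. If $\varphi\in\Aut(N)$ restricts to an inner automorphism of $K$, then $\varphi(x)x^{-1}\in KC_N(K)$ for all $x\in N$. Since $D=[D,E]$, we get $N=KC_N(K)$. By (\ref{lr}), both $E_\lambda$ and $E_\rho$ are then inner on $K$. Commutation in $C_N(K)$ defines an $E$-homomorphism $\bigwedge^2D\longrightarrow Z(K)$. The target is a trivial module, while the source is a sum of the non-trivial simple modules $\bigwedge^2D_i$ and $D_i\otimes D_j$ for $i<j$. So $C_N(K)$ is abelian, and $N=Z(N)K$.

Let $K_1$ be the preimage of $D_2\times\cdots\times D_k$, and put $Z_1=Z(N)\cap K_1$. The perfect group $L$ centralizes $Z(K)$ and $Z_1/Z(K)$, and hence centralizes $Z_1$. Since $K_1=Z_1K$, we see that $L_\lambda$ is inner on $K_1$. Thus $L$ is exceptional.

Finally, $A$ maps onto $[D,E]=D$, so $N=AK$ and $Z(N)=AZ(K)$. It follows that $A=[A,E]$, and so every $E$-homomorphism $A\longrightarrow Z(K)$ is trivial. We saw that $Y$ acts trivially on $D$. The remaining claims follow on considering $x\mapsto x^2$ and $x\mapsto y_\lambda(x)x^{-1}$ for $y\in Y$.
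\end{proof}

\subsection{The obstruction to being inner}\label{obs sec}
Let $V\leq K$ be $G$-invariant normal subgroups of $N$, and suppose that $E_\lambda$ and $E_\rho$ induce inner automorphisms of $K/V$. By (C2), there are unique $f,g\in\Hom(\tE,K/V)$ such that $\sigma_\lambda=\conj(f(\sigma))$ and $\sigma_\rho=\conj(g(\sigma))$ on $K/V$. Uniqueness gives
\begin{equation}\label{equiv}
f({}^\gamma\sigma)=\gamma_\lambda(f(\sigma))\quad\mbox{and}\quad g({}^\gamma\sigma)=\gamma_\rho(g(\sigma))\quad\mbox{for }\gamma\in G.
\end{equation}
Using the natural map $K/V\longrightarrow\Out(V)$, define
\[\alpha_\lambda,\alpha_\rho:\tE\longrightarrow\Out(V);\qquad\alpha_\lambda(\sigma)=f(\sigma)^{-1}\sigma_\lambda,\quad\alpha_\rho(\sigma)=g(\sigma)^{-1}\sigma_\rho.\]

\begin{lem}\label{obs}
The following hold, and (a) and (b) also hold with $\rho$ in place of $\lambda$.
\begin{enumerate}[(a)]
\item The map $\alpha_\lambda$ is a homomorphism whose image commutes with that of $K/V$, and $\alpha_\lambda({}^\gamma\sigma)=\gamma_\lambda\alpha_\lambda(\sigma)\gamma_\lambda^{-1}$ for $\gamma\in G$.
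\item If $\alpha_\lambda$ is trivial, then $E_\lambda$ induces inner automorphisms of $K$.
\item If $K=N$, then $\sigma(h)=f(\sigma)hg(\sigma)^{-1}$ for $h\in N/V$, and $\alpha_\lambda=\alpha_\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
In $\Out(V)$, the elements $\sigma_\lambda$ and $f(\sigma)$ conjugate the image of $K/V$ in the same way. So $\alpha_\lambda(\sigma)$ commutes with this image, and it follows that $\alpha_\lambda$ is multiplicative. The rest of (a) is (\ref{equiv}). Part (b) is Lemma~\ref{patch} for the group $K$.

For (c), put $H=N/V$. The group $\InHol(H)$ is a central quotient of $H\times H$, so the action of $\tE$ on $H$ lifts to $H\times H$. This lift is $(f,g)$ by uniqueness. Now (\ref{lr}) with $x=1$ gives $\alpha_\lambda=\alpha_\rho$.
\end{proof}

\subsection{Affine combinations}
When a group acts on a finite $\bF_p$-space $C$ by affine maps $c\mapsto\gamma\cdot c$, we denote the linear parts by $c\mapsto\gamma*c$.

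\begin{lem}\label{average}
Let $\sigma_1,\dots,\sigma_r$ be elements of such a group, and let $P$ be a subgroup commuting with them. Let $t_1,\dots,t_r\in\End(C)$ commute with the linear action of $P$ and satisfy $\sum t_i=1$. Put $\varepsilon(c)=\sum t_i(\sigma_i*c)$. Then $P$ stabilizes a coset of $\varepsilon(C)$.
\end{lem}
\begin{proof}
The map $\pi(c)=c+\sum t_i(\sigma_i\cdot c-c)$ is affine with linear part $\varepsilon$, so its image is a coset of $\varepsilon(C)$. For $y\in P$, we have
\[y\cdot\pi(c)=y\cdot c+\sum t_i(y\sigma_i\cdot c-y\cdot c)=\pi(y\cdot c).\qedhere\]
\end{proof}

Let us say that a module for a group $X$ is \emph{reduced} if it is semisimple with no trivial constituent.

\begin{lem}\label{reduced}
Let $V$ be a finite reduced $\bF_p[X]$-module.
\begin{enumerate}[(a)]
\item If the module arises from an affine action of $X$, then the affine maps of $V$ commuting with this action have a common fixed point.
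\item Suppose that $V$ is normal in a group $\Gamma$, and that the action of each element of $X$ extends to an automorphism of $\Gamma$ trivial on $\Gamma/V$. Then $\Gamma$ splits over $V$.
\end{enumerate}
\end{lem}
\begin{proof}
The image of $\bF_p[X]$ in $\End(V\oplus\bF_p)$ is semisimple, so some $\sum t_i\sigma_i\in\bF_p[X]$ with $\sum t_i=1$ annihilates $V$. For (a), apply Lemma~\ref{average}, with $\varepsilon=0$. For (b), note that $X$ fixes the class of $\Gamma$ in $H^2(\Gamma/V,V)$. So $\sum t_i\sigma_i$ both fixes and annihilates this class.
\end{proof}

\section{Minimal invariant subgroups}\label{sec3}

\subsection{Irreducible affine groups}
We first treat the case where $N$ is itself an abelian minimal $G$-invariant subgroup. We use Zsigmondy's theorem: for a prime $r$ and $u\geq2$, the number $r^u-1$ has a prime divisor $p$ which divides no $r^i-1$ with $0<i<u$, unless $r^u=2^6$, or $u=2$ and $r+1$ is a power of $2$. Such a \emph{primitive} prime divisor satisfies $p>u$.

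\begin{prop}\label{affine}
If $N$ is an elementary abelian $p$-group on which the linear action of $G$ is irreducible, then $L$ is exceptional.
\end{prop}
\begin{proof}
The perfect group $E$ does not consist of translations, so $N$ is a reduced $E$-module by Clifford's theorem. Being a non-trivial normal subgroup of a transitive group, $E$ has no fixed point.

Write $N$ as a direct sum of simple $E$-modules $W$, and regard each $W$ as a quotient of $N$. If two components $L_i$ and $L_j$ have non-trivial linear action on $W$, then $L_j$ has a fixed point on $W$ by Lemma~\ref{reduced} (a). It is unique because $C_W(L_j)=0$, and so it is fixed by $E$. This cannot happen for every $W$. Hence some $W$ is centralized by all but one of the $L_i$, and by irreducibility all of them are. Therefore
\[N=N_1\times\cdots\times N_k,\quad\mbox{where }N_i=[N,L_i],\]
and $L_j$ centralizes $N_i$ for $j\neq i$.

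The normalizer $G_1$ of $L$ in $G$ acts on the quotient $N_1$ with irreducible linear part. This action is transitive, by the argument of \cite{PS}: an orbit $\Omega_1$ of $G_1$ has well-defined translates $\Omega_i\subset N_i$, and $\prod\Omega_i$ is stable under $G$. It now suffices to show that $|N_1|=8$ and that $L$ is transitive on $N_1$. We may thus assume that $k=1$.

By Lemma~\ref{reduced} (a), the normal subgroup $Y$ has a fixed point, so $Y=1$. Hence $L$ is simple and $L\leq G\leq\Aut(L)$. Writing $|N|=p^m$, we see that $G$ embeds in $\GL_m(p)$. The orbits of $L$ have a common length $p^a>1$, and
\[a\leq m\leq a+v_p(\Out(L)).\]
By \cite[Theorem 1]{Gu}, one of the following three cases occurs.

\vspace{1.5mm}

\emph{The pair $(L,p^a)$ is $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$ or $(\mathrm{PSU}_4(2),27)$.} Here $m=a$, and $|L|$ does not divide $|\GL_a(p)|$.

\vspace{1.5mm}

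\emph{$L=A_n$ with $n=p^a$.} If $p$ is odd, then $m=a$, and $A_n$ acts faithfully on the $n-1$ non-zero vectors, which is absurd. If $p=2$, then $a\geq3$ and $m\leq a+1$. Comparing Sylow $2$-subgroups gives $2^a-2\leq a(a+1)/2$, so $a=3$ and $m=4$. Then $L$ is intransitive, and $G=S_8$ is larger than $\GL_4(2)$.

\vspace{1.5mm}

\emph{$L=\PSL_n(q)$ with $p^a=(q^n-1)/(q-1)$.} Write $q=r^b$ with $r$ prime, so that $|\Out(L)|$ divides $2bn$. If $r^{bn}-1$ has a primitive prime divisor, then it is $p$, so $p>bn$ and $m=a$. Then $L$ acts faithfully on $p^a-1$ points. But the minimal degree of $\PSL_n(q)$ is $(q^n-1)/(q-1)$ unless this number is $6,8,10,12$ or $15$ \cite[Table 5.2.A]{KL}, and none of these is an odd prime power.

The exceptions in Zsigmondy's theorem remain. If $r^{bn}=2^6$, then $L=\PSL_2(8)$ and $p^m\leq27$, but $7$ does not divide $|\GL_3(3)|$. Otherwise $L=\PSL_2(r)$ with $r=2^a-1\geq7$, and $m\leq a+1$. An element of order $r$ is conjugate to $(r-1)/2$ of its powers, so it has at least $(r-1)/2$ eigenvalues. Hence $2^{a-1}-1\leq a+1$, which gives $r=7$. The non-trivial simple $\bF_2[\GL_3(2)]$-modules have dimensions $3,3,8$. Since $N$ is reduced, we get $m=a=3$, as required.
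\end{proof}

\subsection{Non-abelian subgroups}
The argument here is a comparison of $p$-adic valuations, in the manner of \cite{By04} and \cite[Section 4]{Ts19}. It needs the following known fact.

\begin{lem}\label{prime}
For a non-abelian simple group $T$, some prime divides $|T|$ but not $|\Out(T)|$.
\end{lem}
\begin{proof}
If $\Out(T)$ is a $\{2,3\}$-group, use Burnside's $p^aq^b$ theorem. Otherwise $T$ is of Lie type over $\bF_q$ with $q=r^b>2$, and $|\Out(T)|$ divides $6b\delta$, where $\delta$ is the order of the group of outer diagonal automorphisms. Every prime divisor of $\delta$ divides $q^2-1$; see \cite[Section 5.1]{KL}.

If $T=\PSL_2(q)$, then $b\geq5$, and a primitive prime divisor of $r^{2b}-1$ works. In the other cases, let $u\geq3$ be largest such that the cyclotomic factor $\Phi_u(q)$ appears in the formula for $|T|$. As $q>2$ and $T\neq\PSL_3(4)$, the number $r^{bu}-1$ has a primitive prime divisor. It exceeds $3b$ and does not divide $q^2-1$, so it works.
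\end{proof}

\begin{prop}\label{nonab}
Let $V=T_1\times\cdots\times T_m$ be a $G$-invariant normal subgroup of $N$, where each $T_i$ is isomorphic to a non-abelian simple group $T$. Then at least one of $E_\lambda$ and $E_\rho$ has more than $m/4$ orbits on $\{T_1,\dots,T_m\}$.
\end{prop}
\begin{proof}
Suppose not. Let $R$ be the normal subgroup of all $\gamma\in G$ such that $\gamma_\lambda$ and $\gamma_\rho$ induce inner automorphisms of $V$. It does not contain $E$, so it centralizes $E$. As $Z(V)=1$, each element of $R\cap G_V$ then acts on $V$ as $x\mapsto uxw^{-1}$, where $u$ is fixed by $E_\lambda$ and $w$ is fixed by $E_\rho$.

The fixed subgroup of $E_\lambda$ in $V$ embeds in a product of copies of $T$, one for each orbit, and likewise for $E_\rho$. Also, by (\ref{lr}), the group $G_V/(R\cap G_V)$ embeds in $\Out(V)=\Out(T)\wr S_m$. Take $p$ as in Lemma~\ref{prime}. Since $G_V$ is transitive on $V$, we obtain
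\[m\cdot v_p(T)\leq\frac{m}{2}\cdot v_p(T)+v_p(S_m)<\frac{m}{2}\cdot v_p(T)+\frac{m}{p-1}.\]
Thus $v_p(T)<2/(p-1)$. This is impossible because $p$ divides $|T|$ and $v_2(T)\geq2$.
\end{proof}

\subsection{Cosets of complements}\label{sections}
Let $\Gamma=V\rtimes H$, where $V$ is an elementary abelian $p$-group written additively. Let a group $P$ act transitively on $\Gamma$ through $\Hol(\Gamma)$, with $V$ invariant. Put
\[C=\{c:H\longrightarrow V\mid c-c(1)\mbox{ is a crossed homomorphism}\}.\]
The graphs $\{c(h)h:h\in H\}$, for $c\in C$, are exactly the left cosets of the complements to $V$. Since $\gamma(xH')=\gamma(x)\gamma_\rho(H')$ for any subgroup $H'$, the group $P$ permutes these graphs. As $\gamma(vh)=\gamma_\lambda(v)\gamma(h)$, the resulting action on $C$ is affine, with linear part given by
\begin{equation}\label{linear}
(\gamma*c)(\overline\gamma(h))=\gamma_\lambda(c(h)),
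\end{equation}
where $\overline\gamma$ is the permutation induced by $\gamma$ on $H=\Gamma/V$.

\begin{lem}\label{cover}
Every orbit of $P$ on $C$ has length divisible by $|V|$, and is mapped onto $V$ by $c\mapsto c(1)$.
\end{lem}
\begin{proof}
By transitivity, all points of $\Gamma$ lie on the same number of graphs from the orbit. The graph of $c$ meets $V$ in the single point $c(1)$.
\end{proof}

There are two further linear actions on $C$, and they commute. The ring $\End_H(V)$ acts on the values, and $H\times H$ acts by
\[((x,y)\diamond c)(h)=x\cdot c(x^{-1}hy).\]
Both preserve the subspaces
\[C_\lambda=\{h\mapsto v: v\in V\}\quad\mbox{and}\quad C_\rho=\{h\mapsto h\cdot v:v\in V\}.\]
These are copies of $V$, on which $(x,y)$ acts as $x$ and as $y$, respectively. A crossed homomorphism $z$ satisfies $x\cdot z(x^{-1}hy)=z(h)-z(x)+h\cdot z(y)$. Therefore
\begin{equation}\label{trivial}
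H\times H\mbox{ acts trivially on }C/(C_\lambda+C_\rho).
\end{equation}

Now take $\Gamma=N$ and $P=G$. Suppose that $t_i\in\End(C)$ commute with the linear action of $Y$ and have sum $1$, that $\sigma_i\in E$, and that $\varepsilon(c)=\sum t_i(\sigma_i*c)$. By Lemma~\ref{average}, some orbit of $Y$ has length at most $|\varepsilon(C)|$. The orbit of $G$ containing it is a union of orbits of $Y$ of that length, whose number divides $|G/Y|$. So Lemma~\ref{cover} yields
\begin{equation}\label{key}
\dim V\leq\rank(\varepsilon)+v_p(G/Y).
\end{equation}

\subsection{Abelian subgroups}
The next proposition is the heart of the proof. It does not use the classification of finite simple groups.

\begin{prop}\label{ab}
Let $V$ be a minimal non-trivial $G$-invariant normal subgroup of $N$, and assume that $V$ is abelian. Suppose that $E$ acts on $H=N/V$ through $\InHol(H)$, but that $L$ is not inner. Then:
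\begin{enumerate}[(a)]
\item $N$ splits over $V$;
\item $E$ acts trivially on $N/C_N(V)$;
\item $V$ is a reduced $E_\lambda$-module, and $E_\lambda$ commutes with $H$ on $V$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $V$ is an $\bF_p$-space, of dimension $n$ say. Let $f$, $g$ and $\alpha=\alpha_\lambda=\alpha_\rho$ be as in Section~\ref{obs sec}, with $K=N$. By Lemma~\ref{obs} (b), the homomorphism $\alpha:\tE\longrightarrow\GL(V)$ is non-trivial.

The group generated on $V$ by $H$ and $G_\lambda$ is irreducible, and it has $\alpha(\tE)$ and the image of $H$ as commuting normal subgroups. Let $\cA$ and $\cB$ be the subalgebras of $\End(V)$ that they span. By Clifford's theorem, $\cA$ is a product of matrix algebras over finite fields, all of one degree $d$. Likewise $\cB$ is a product of matrix algebras of one degree $w$. Since $\tE$ is perfect, we have $d\geq2$. So $V$ is reduced under $\alpha(\tE)$. If $x\in N$ lifts $f(\sigma)$, then $\conj(x)^{-1}\sigma_\lambda$ extends $\alpha(\sigma)$ and is trivial on $H$. Thus (a) follows from Lemma~\ref{reduced} (b), and we may use the space $C$ of Section~\ref{sections}.

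\vspace{1.5mm}

\emph{Step 1: an operator of small rank.} The algebra $\Lambda=\cA\otimes_{\bF_p}\bF_p[\tE]$ acts on $C$ and on $\cA$ by
\[(t\otimes\sigma)c=t\big((f(\sigma),g(\sigma))\diamond c\big)\quad\mbox{and}\quad(t\otimes\sigma)s=t\,s\,\alpha(\sigma)^{-1}.\]
By (\ref{linear}) and Lemma~\ref{obs} (c), we have $\sigma*c=(\alpha(\sigma)\otimes\sigma)c$.

The simple two-sided ideals $\cA_j$ of $\cA$ are pairwise non-isomorphic simple $\Lambda$-modules, and $\End_\Lambda(\cA_j)$ is the center $Z_j$ of $\cA_j$. By Wedderburn's theorem and lifting of idempotents, there is an idempotent $\xi\in\Lambda$ which acts on each $\cA_j$ as a $Z_j$-linear projection onto $Z_j$, and as zero on all other simple modules. Write $\xi=\sum x_i\otimes\sigma_i$ and put $t_i=x_i\alpha(\sigma_i)^{-1}$. Since $\xi$ fixes $1\in\cA$, we have $\sum t_i=1$. The $t_i$ commute with the linear action of $Y$ on $C$, by (\ref{linear}) and Lemma~\ref{obs} (a). Moreover, $\xi$ acts on $C$ as $\varepsilon(c)=\sum t_i(\sigma_i*c)$. So (\ref{key}) applies.

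As $\xi$ is idempotent, its rank is additive over the composition factors of the $\Lambda$-module $C$. A factor isomorphic to some $\cA_j$ contributes $1/d^2$ of its dimension, and the other factors contribute nothing. Under $1\otimes\tE$, the absolutely irreducible constituents of $\cA_j$ have dimension $d$. Those of $C/(C_\lambda+C_\rho)$ are trivial by (\ref{trivial}), and those of $C_\lambda$ and $C_\rho$ have dimension at most $w$. Hence
\begin{equation}\label{rank}
\rank(\varepsilon)\leq\frac{2n}{d^2},\quad\mbox{and}\quad\varepsilon=0\mbox{ if }w<d.
\end{equation}

\vspace{1.5mm}

\emph{Step 2: bounds for automorphism groups.} Put $s=\dim_{\bF_p}Z(\cA)$. After extending scalars to $\overline\bF_p$, every simple $\cA\otimes\cB$-module has dimension $dw$, and at least $s$ of them occur in $V$. So $s\leq n/(dw)$. The automorphisms of $\cA$ trivial on its center are inner, and they form a group with $p$-valuation $sd(d-1)/2$. The automorphism group of the center embeds in $S_s$, and $v_p(S_s)<s$. The same reasoning applies to $\cB$. We obtain
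\begin{equation}\label{aut}
\begin{split}
v_p(\Aut(\cA))&<\frac{n}{dw}\left(\frac{d(d-1)}{2}+1\right),\\
v_p(\Aut(\cB))&<\frac{n}{dw}\left(\frac{w(w-1)}{2}+1\right).
\end{split}
\end{equation}

\vspace{1.5mm}

\emph{Step 3: conclusion.} The group $G$ acts on $\cA$ through conjugation by $\gamma_\lambda$, with kernel $Y$ by (C3). If $w\geq d$, then (\ref{key}), (\ref{rank}) and (\ref{aut}) give
\[n<\frac{2n}{d^2}+\frac{n}{d^2}\left(\frac{d(d-1)}{2}+1\right)=\frac{d^2-d+6}{2d^2}\cdot n\leq n,\]
a contradiction. So $w<d$, and (\ref{key}) becomes $n\leq v_p(G/Y)$.

Suppose that $f(\tE)$ acts non-trivially on $V$. The group $G$ acts on $\cB$ through conjugation by $\gamma_\lambda$, and the kernel lies in $Y$ by (\ref{equiv}) and (C3). Then $v_p(G/Y)\leq v_p(\Aut(\cB))<n$ by (\ref{aut}), a contradiction. Thus $f(\tE)$ centralizes $V$. So does $g(\tE)$, by the same argument with $\gamma_\rho$. Now (b) follows from Lemma~\ref{obs} (c), and (c) holds because $\sigma_\lambda=\alpha(\sigma)$ on $V$.
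\end{proof}

\section{Proof of the main theorem}\label{sec4}

We prove the first assertion of Theorem~\ref{main} by induction on $|N|$; the others follow from it and Definition~\ref{def}. Let $V$ be a minimal non-trivial $G$-invariant normal subgroup of $N$, and put $H=N/V$. By induction, we are in one of two cases.
\begin{enumerate}[(I)]
\item $E$ acts on $H$ through $\InHol(H)$. We then put $K=N$ and $A=1$.
\item $L$ is exceptional on $H$. We then let $K/V$ and $A$ be the subgroups of $H$ given by Lemma~\ref{exc}.
\end{enumerate}
In both cases $A=[A,E]$ is a $G$-invariant central subgroup of $H$, we have $H=A\cdot(K/V)$, and Section~\ref{obs sec} applies to $V\leq K$.

If $E_\lambda$ or $E_\rho$ is inner on $K$, then $L$ is inner in case (I), and exceptional in case (II) by Lemma~\ref{exc}. In view of Lemma~\ref{obs} (b), we may therefore assume that
\begin{equation}\label{assume}
\mbox{neither $E_\lambda$ nor $E_\rho$ is inner on $K$, and $\alpha_\lambda,\alpha_\rho$ are non-trivial.}
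\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}: $V$ is non-abelian]
Let $\Delta$ be the set of the $m$ simple factors of $V$. By minimality, $G_\lambda\Inn(N)=G_\rho\Inn(N)$ is transitive on $\Delta$. We show that $E_\lambda$ has at most $m/4$ orbits on $\Delta$. The same argument applies to $E_\rho$, and this contradicts Proposition~\ref{nonab}.

First suppose that $A$ acts trivially on $\Delta$, and write $\alpha=\alpha_\lambda$. By Schreier's conjecture, the kernel of $\Out(V)$ on $\Delta$ is solvable, so $\alpha(\tE)$ acts non-trivially on $\Delta$. This action commutes with that of $N$ and is normalized by $G_\lambda$. Hence it has no fixed point.

Let $\Theta$ be an orbit of $\alpha(\tE)$ containing a fixed point $i$ of $E_\lambda$. Then $f(\sigma)i=\alpha(\sigma)^{-1}i$ for all $\sigma$, so $f(\tE)$ is also transitive on $\Theta$. As the two groups commute, $\alpha(\tE)$ induces a regular group $P$ on $\Theta$, which is non-trivial and perfect. For $u\in P$, we have $\sigma_\lambda(ui)=\alpha(\sigma)u\alpha(\sigma)^{-1}i$. So $E_\lambda$ has $|Z(P)|\leq|\Theta|/60$ fixed points in $\Theta$. A non-trivial orbit of a perfect group has length at least $5$. Thus $E_\lambda$ has at most $m/60+m/5<m/4$ orbits on $\Delta$.

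Next suppose that $A$ acts non-trivially on $\Delta$, so that we are in case (II). Being normal and $G$-invariant, $A$ has no fixed point. Let $i$ be fixed by $E_\lambda$, with stabilizer $A_i$ in $A$. The fixed points of $E_\lambda$ in the orbit $Ai$ correspond to the elements of $C_{A/A_i}(E)$. This subgroup has index at least $8$, since $A=[A,E]$ and $\GL_2(2)$ is solvable. So $E_\lambda$ has at most $m/8$ fixed points. As $L/Z(L)\simeq\PSL_2(7)$, its other orbits have length at least $7$. The number of orbits is then at most $\frac{m}{8}+\frac17\cdot\frac{7m}{8}=\frac{m}{4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: $V$ is abelian, case \textup{(I)}]
Here $V$ is a $p$-group and Proposition~\ref{ab} applies. In particular, no $L_i$ centralizes $V$. We show that $L$ is exceptional.

Put $M=C_N(V)$, so that $E\leq G_M$. Suppose that $M\neq N$. Since $V\leq Z(M)$, no $L_i$ is inner on $M$, so each is exceptional on $M$ by induction. Then $L_i$ has just one non-trivial composition factor on $Z(M)$, and it has order $8$. By Proposition~\ref{ab} (c), it follows that $[V,L_i]$ is an absolutely simple $\bF_2[L_i]$-module, on which $H$ must act trivially. These submodules span $V$, so $M=N$ after all.

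Thus $V$ is central, and $N\simeq V\times H$. The subgroup $\Phi=[N,N]N^p$ therefore meets $V$ trivially.

Suppose that $\Phi\neq1$. As $L$ does not centralize the abelian group $N/\Phi$, it is exceptional on $N/\Phi$ by induction. Let $K_0/\Phi$ be given by Lemma~\ref{exc}. Since $E$ centralizes $K_0/\Phi$ and $V$ is reduced, we have $V\cap K_0=1$. Since no $L_i$ centralizes $V$, the image of $V$ in $N/K_0$ contains every $D_i$. Hence $N=V\times K_0$. The isomorphism $K_0\longrightarrow H$ commutes with $E_\lambda$, so $E_\lambda$ is inner on $K_0$. Then $L$ is exceptional by Lemma~\ref{exc}.

Finally, suppose that $\Phi=1$, so that $N$ is elementary abelian. By Proposition~\ref{affine}, we may assume that $N\neq V$. The perfect group $E$ acts on $H$ by translations, hence trivially. By induction, each $L_i$ is exceptional on $V$, and so has no fixed point in $V$. Since $G$ is transitive and permutes the $L_i$, the group $L$ has no fixed point in $N$.

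Put $W=[V,L]$, which has order $8$. All composition factors of $L$ on $N/W$ are trivial, so $L$ acts trivially on $N/W$. Its affine action on a coset $x+W$ has class
\[\kappa+\partial(x)\in H^1(L,W),\]
where $\kappa$ is the class for $x=0$ and $\partial:N/W\longrightarrow H^1(L,W)$ is the connecting homomorphism. None of these classes vanishes, because there is no fixed point. But $H^1(L,W)=H^1(\GL_3(2),\bF_2^3)$ is well known to have order $2$. Hence $\partial=0$, that is, $N=W\times C_N(L)$. Now $N/C_N(L)=V/C_V(L)$, on which $L$ is transitive. So $L$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: $V$ is abelian, case \textup{(II)}]
Let $|V|=p^n$. Recall that $A$ is now a non-trivial elementary abelian $2$-group centralized by $Y$. We reach a contradiction in each of three situations.

\vspace{1.5mm}

\emph{The prime $p$ is odd and $A$ centralizes $V$.} The preimage of $A$ in $N$ is $V\times A_0$, where $A_0\simeq A$ is normal and $G$-invariant. Any quotient $C_2^3$ of $N/A_0$ is a quotient of $H/A$, on which $E_\lambda$ is inner. So $L$ is not exceptional on $N/A_0$, and $E_\lambda$ is inner on $N/A_0$ by induction. Since $N=A_0K$ and $V\cap A_0=1$, each element of $E_\lambda$ agrees on $V$ with an inner automorphism of $K$. By Lemma~\ref{patch}, the group $E_\lambda$ is inner on $K$, contrary to (\ref{assume}).

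\vspace{1.5mm}

\emph{The prime $p$ is odd and $A$ does not centralize $V$.} By minimality $C_V(A)=0$. As $A$ is a normal $p'$-subgroup of $H$, we get $H^1(H,V)=H^2(H,V)=0$. So $N$ splits over $V$, and the space $C=C_\lambda+C_\rho$ has dimension at most $2n$.

The group $A$ acts on the values of $C$. Let $t_\chi$ be the projections onto its eigenspaces $C_\chi$, where $\chi$ runs over the non-trivial characters $A\longrightarrow\{\pm1\}$. By (\ref{linear}), the linear action of $G$ permutes the $C_\chi$ as it permutes the characters. In particular $Y$ commutes with each $t_\chi$. Since $A=[A,E]$, every orbit of $E$ on these characters has length at least $7$. Fix a representative in each orbit, and for each $\chi$ choose $\sigma_\chi\in E$ sending the representative of its orbit to $\chi$. The operator $\varepsilon(c)=\sum t_\chi(\sigma_\chi*c)$ kills $C_\chi$ unless $\chi$ is a representative. Hence $\rank(\varepsilon)\leq2n/7$.

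At most $n$ characters occur in $V$, and $E$ permutes them with central kernel by (C3). So $k\leq v_7(S_n)<n/6$. Since $G/Y$ embeds in $\PGL_2(7)\wr S_k$ and $p$ is odd, we have $v_p(G/Y)\leq3k/2<n/4$. Now (\ref{key}) gives $n<2n/7+n/4$, which is false.

\vspace{1.5mm}

\emph{The prime $p$ is $2$.} Let $F$ be the stabilizer of the set $K$ in $\tE$. Modulo $Z(\tE)$, which is a $2$-group, it is a product of $k$ Frobenius groups of order $21$. Its Sylow $7$-subgroup $Q$ is abelian, normal in $F$, and stable under $G_K$. Every non-trivial character of $Q$ has at least three conjugates under $F$.

Write $\alpha=\alpha_\lambda$. By (C3), we have $\alpha(Q)\neq1$. The subspace $V_0=C_V(\alpha(Q))$ is normal in $K$ and $G_K$-invariant by Lemma~\ref{obs} (a), and $U=V/V_0$ is a non-zero reduced $\alpha(Q)$-module. As in Proposition~\ref{ab}, each $\alpha(\sigma)$ extends to an automorphism of $K$ trivial on $K/V$. So $K/V_0$ splits over $U$ by Lemma~\ref{reduced} (b). We apply Section~\ref{sections} to the transitive action of $G_K$ on $K/V_0=U\rtimes(K/V)$.

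Since $|Q|$ is odd, $Q$ has fixed points in the resulting affine space $C$. They form a $G_K$-stable coset of the subspace $C^Q$ of vectors fixed by the linear action of $Q$. By Lemma~\ref{cover}, evaluation at $1$ maps $C^Q$ onto $U$.

For $\sigma\in F$, we have $\sigma_\lambda=\conj(f(\sigma))$ on $K/V$. Hence $F$ acts on $K/V$ by $h\mapsto f(\sigma)hg'(\sigma)^{-1}$ for a homomorphism $g':F\longrightarrow K/V$. Write $\sigma\diamond c$ for $(f(\sigma),g'(\sigma))\diamond c$. This action of $F$ commutes with the action of $\alpha(Q)$ on the values, and
\[\sigma*c=\alpha(\sigma)(\sigma\diamond c)\quad\mbox{for }\sigma\in Q.\]

Extend scalars to $\overline\bF_2$. Choose a character $\theta\neq1$ of $Q$ whose $\alpha$-eigenspace $U_\theta$ in $U$ is non-zero, and let $C_\theta$ be the corresponding $\alpha$-eigenspace in $C$. Then $C^Q\cap C_\theta$ maps onto $U_\theta$. On the other hand, $C^Q\cap C_\theta$ is the $\theta^{-1}$-eigenspace for the $\diamond$-action of $Q$ on $C_\theta$. By (\ref{trivial}), it lies in $(C_\lambda+C_\rho)\cap C_\theta$. The latter space has dimension at most $2\dim U_\theta$ and is stable under the $\diamond$-action of $F$. Since $\theta^{-1}$ has at least three conjugates under $F$, we obtain
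\[\dim U_\theta\leq\dim(C^Q\cap C_\theta)\leq\tfrac23\dim U_\theta.\]
This contradiction completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Applications: Hopf-Galois structures}\label{sec5}

Let $G$ be a regular subgroup of $\Hol(N)$, and now let $E$ denote the product of all its components. By Theorem~\ref{main}, the group $E$ acts on $N/Z(N)$ through the inner holomorph. Lifting twice along central extensions, we get unique $f,g\in\Hom(\tE,N)$ with
\begin{equation}\label{modZ}
\sigma(x)\equiv f(\sigma)\,x\,g(\sigma)^{-1}\pmod{Z(N)}\quad\mbox{for }\sigma\in\tE,\ x\in N.
\end{equation}
If a component $L$ is inner, then by uniqueness (\ref{modZ}) is an equality for $\sigma\in\widetilde{L}$.

\subsection{Arbitrary Galois groups}

\begin{lem}\label{nontrivial}
For every component $L$ of $G$, at least one of $f$ and $g$ is non-trivial on $\widetilde{L}$.
\end{lem}
\begin{proof}
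Suppose that both are trivial. Then $L$ cannot be inner, so it is exceptional, and it stabilizes the set $Z(N)$. Write $Z(N)=Z_2\times Z_{2'}$, with $Z_2$ a $2$-group and $Z_{2'}$ of odd order; the action of $L$ is coordinatewise. By Definition~\ref{def}, the group $L$ centralizes $Z_{2'}$, so it acts on this factor by translations, and hence trivially. An element of order $7$ in $L$ has a fixed point in $Z_2$. It then has a fixed point in $N$, contrary to regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
By (\ref{count}), we may regard $G$ as a regular subgroup of $\Hol(N)$. By Lemma~\ref{nontrivial}, one of $f(\widetilde L)$ and $g(\widetilde L)$ serves as $L_0$. If $N$ is solvable, then $G$ has no components. Its Fitting subgroup is then the generalized Fitting subgroup, which contains its own centralizer \cite[Section 31]{As}.
\end{proof}

\subsection{Semisimple Galois groups}

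\begin{proof}[Proof of Theorem~\ref{semisimple}]
Let $\beta\in\Reg(G,\Hol(N))$. The hypothesis excludes exceptional components, so $\beta(G)\leq\InHol(N)$ by Theorem~\ref{main}. Since $\InHol(N)$ is a central quotient of $N\times N$, the map $\beta$ comes from a unique pair $f,g\in\Hom(\tG,N)$. The stabilizer of $1\in N$ in $\tG$ is the subgroup on which $f$ and $g$ agree. Hence $(f,g)\in\mathcal{F}$.

Conversely, a pair $(f,g)\in\mathcal{F}$ defines an action of $\tG$ on $N$ in which $1$ has stabilizer $Z$. As $|N|=|G|$, this action is transitive, so $N=f(\tG)g(\tG)$. As $Z$ is normal, it factors through a regular action of $G$. The formula for $e(G,N)$ now follows from (\ref{count}).
\end{proof}

\subsection{Products of two simple groups}

\begin{proof}[Proof of Theorem~\ref{two}: backward implication]
In case (1), the subgroup $\lambda(S_0)\rho(T_0)$ of $\Hol(N)$ is regular and isomorphic to $S\times T$.

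For case (2), let $S=\GL_3(2)$ act transitively on $C_2^3$ by affine maps, and let $F$ be the stabilizer of the identity. The action of $S$ on the cosets of a Sylow $2$-subgroup gives an embedding $\iota:S\longrightarrow A_{21}$. As $|F|=21$, the group $\iota(F)$ is regular, so $\iota(F)\cap A_{20}=1$. Let $S\times A_{20}$ act on $N=C_2^3\times A_{21}$ by
\[(s,t)\cdot(v,x)=(s(v),\,\iota(s)\,x\,t^{-1}).\]
This is an action through $\Hol(N)$, the identity has trivial stabilizer, and the two groups have the same order. Hence the action is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}: forward implication]
Let $G=S\times T$ be regular in $\Hol(N)$, and let $f,g\in\Hom(\widetilde S\times\widetilde T,N)$ be as in (\ref{modZ}).

First suppose that $S$ and $T$ are inner. Then $N=f(\tG)g(\tG)$, and $f$ and $g$ agree on $Z(\tG)$. If one of $f,g$ is non-trivial on both factors, then its image maps onto $S\times T$, and so $N\simeq S\times T$. Otherwise, by Lemma~\ref{nontrivial}, one of them is non-trivial only on $\widetilde S$ and the other only on $\widetilde T$. Both are then trivial on $Z(\tG)$, so their images are copies of $S$ and $T$. Either way, (1) holds.

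Now suppose that $S\simeq\PSL_2(7)$ is exceptional, with $K$ as in Definition~\ref{def}. Then $K$ is $G$-invariant and $T$ acts trivially on $N/K$, as in the proof of Lemma~\ref{exc}. The images of $f$ and $g$ lie in $P=[N,N]\leq K$, and $|K|=21|T|<|G|$. So neither map is non-trivial on both factors. By Lemma~\ref{nontrivial}, the order of $P$ is divisible by $8$. If $T$ were exceptional, then $v_2(N)=6$ and $P$ would lie in two different subgroups of index $8$, forcing $v_2(P)\leq2$. Thus $T$ is inner. It therefore acts by left translations only or by right translations only, and $P$ has a subgroup $B\simeq T$.

We have $G_K=F\times T$, where $F$ is the Frobenius group of order $21$. This group acts transitively on $K/P$ by translations, so $|K/P|$ divides $3$. But the perfect group $G$ cannot act transitively on a quotient of order $3$. Hence $K=P$. Since $N=Z(N)P$, the group $P$ is perfect. So $B$, which has index $21$, is not normal, and $P$ is a transitive group of degree $21$ with non-abelian simple point stabilizer $B$.

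Suppose that $B<B_1<P$. Since $P$ is perfect, we have $[P:B_1]=7$, and $B$ is normal of index $3$ in $B_1$. On the cosets of $B_1$, the group $P$ induces $\GL_3(2)$ or $A_7$, so $B_1$ maps onto $S_4$ or $A_6$. Only the latter is possible. Then $B\simeq A_6$, and $P$ is a central extension of $A_7$ by $C_3$ which splits over $A_6$. By Gasch\"utz's theorem it splits, which is impossible as $P$ is perfect.

Thus $P$ is primitive. The perfect primitive groups of degree $21$ are $A_7$, $\PSL_3(4)$ and $A_{21}$; see \cite[Appendix B]{DM}. Their point stabilizers are $S_5$, $C_2^4\rtimes A_5$ and $A_{20}$. Therefore $P\simeq A_{21}$ and $T\simeq A_{20}$. Finally, $N=Z(N)\times P\simeq C_2^3\times A_{21}$, and (2) holds.
\end{proof}

\end{document}
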